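\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\sdcl}{sdcl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\U}{U}
\newcommand{\NN}{\mathbb N}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\GI}{G_{\{I\}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

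\begin{document}

\title[Interpretability in strongly minimal sets]{An almost strongly minimal
theory that no strongly minimal set interprets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For each $k\geq 1$ we give an almost strongly minimal theory $T_k$, in a finite
vocabulary, that is not interpretable in any structure of Morley rank at most
$k$. Thus an uncountably categorical theory need not be interpretable in a
strongly minimal set. This settles the general form of a question raised by
Hasson, who proved that such an interpretation exists under the definable
multiplicity property. A model of $T_k$ is a $5$-sheeted cover of a variety over
an algebraically closed field. Some fibres lie in the symmetric definable closure
of an independent set $I$, and others are copies of $I$. The proof compares the
actions on a generic fibre of the setwise stabilizer of $I$ and of the pointwise
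stabilizer of the field, taking the first group from Baldwin and Verbovskiy.
\end{abstract}

Two questions motivate this paper. i) Is every uncountably categorical theory,
or at least every almost strongly minimal one, interpretable in a strongly
minimal set? ii) Failing that, is there a $k$ such that each of these theories
is interpretable in a structure of Morley rank $k$? We answer both negatively.

The proof has three ingredients: i) covers whose Galois groups record the order
of $\NN$ (Section~\ref{settings}), ii) a decomposition showing that, in a
structure of rank $k$, a nonabelian simple Galois group over a definable field is
carried by a set of rank at most $k$ (Section~\ref{decomp}), and iii) a count
modulo $5$ of finite sets invariant under the setwise stabilizer of an
independent set (Section~\ref{count}).

The first question arises from Hrushovski's constructions \cite{Hru93,Hru92}.
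The second of these shows that any two countable strongly minimal theories with
the definable multiplicity property (DMP) have a common strongly minimal
expansion. Here the DMP says that Morley degree is definable in families.
Hasson \cite{Has} proved that every structure of finite Morley rank with the DMP
is interpretable in a strongly minimal set, and Ziegler \cite{Zie} extended the
fusion to countable theories of finite definable rank and definable degree.
Hasson also showed that a weakening of the DMP is necessary for a structure of
finite rank to have a strongly minimal expansion. That leaves the almost strongly
minimal case open. He built an almost strongly minimal structure that has the DMP
in no rank preserving expansion, and asked whether a strongly minimal set
interprets it. Hasson and Hrushovski \cite{HH} found a strongly minimal set that
is not a finite cover of one with the DMP. These examples show that the DMP can
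be hard to restore, but they give no obstruction to interpretability. To our
knowledge none was known for any uncountably categorical theory. We settle the
general question by new examples, and make no claim about Hasson's particular
structure.

\begin{notation}
Interpretations may use parameters and quotients. The Morley rank of a
(one-sorted) structure is the rank of $x=x$. A theory is \emph{almost strongly
minimal} if each model is the algebraic closure of a strongly minimal set. The
theories $T_k$ are given in Definition~\ref{defT}.
\end{notation}

\begin{theorem}[Main Results]\label{main}
Let $k\geq 1$.
\begin{enumerate}
\item $T_k$ is a complete, almost strongly minimal, uncountably categorical
theory of Morley rank $k+6$ in a finite vocabulary.
\item No model of $T_k$ is interpretable in a structure of Morley rank at most
$k$, in any vocabulary.
\end{enumerate}
In particular, $T_1$ is not interpretable in any strongly minimal theory.
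\end{theorem}

We take two notions from Baldwin and Verbovskiy \cite{BV}. They study the setwise
stabilizer $\GI$ of a finite independent set $I$ and its set of fixed points, the
symmetric definable closure $\sdcl(I)$. They decompose invariant sets into strata
of `petals', trace an invariant petal back to a single petal that it
`determines', and show that nontrivial invariant sets have dimension at least $2$.
So $I$ has no real code in Hrushovski's flat examples. We use $\GI$ and $\sdcl(I)$ in an
unknown structure, where there is no predimension. What makes this possible is
that $\GI$ induces every permutation of $I$ in \emph{any} stable structure, so no
interpretation can remove the symmetry. Our petals come from the semiminimal
analysis, and simplicity of $A_5$ selects a single one. A lower bound of $k+1$ on
the rank of its base then conflicts with the rank of a real element.

We borrow two further ideas. Making a cover split over infinitely many special
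parameters by iterating a translation goes back to Hrushovski's example of a
strongly minimal set without the DMP \cite{Hru92}. The commutator argument in
Lemma~\ref{single} is a form of Scott's lemma on subdirect products \cite{Sco},
which is familiar in the theory of finite covers \cite{EMI}.

\begin{remark}[Classes of uncountably categorical theories]
Let $h(T)$ be the least Morley rank of a structure that interprets a model of $T$.
\begin{enumerate}
\item If $T$ has the DMP, for instance if $T$ is totally categorical, then
$h(T)=1$ \cite{Has}.
\item We have $k<h(T_k)\leq k+6$. So $h$ takes infinitely many values on almost
strongly minimal theories.
\item By \cite{Has,Zie} and (2), no countable theory of finite definable Morley
rank with the DMP interprets $T_k$.
\end{enumerate}
\end{remark}

Section~\ref{settings} defines $T_k$, proves Theorem~\ref{main}.1, and fixes a
supposed interpretation. Section~\ref{sym} introduces $\GI$ and the generic fibre.
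Section~\ref{decomp} gives the decomposition. Section~\ref{visible} shows that the
points of the generic fibre are definable over the field, and
Section~\ref{count} shows that they are not. Section~\ref{further} lists some
questions.

\section{The covers and their hosts}\label{settings}

\subsection{The theories $T_k$}

Let $\NN=\{0,1,2,\dots\}$. For a field $F$ we write $[F]^5$ for the set of
$5$-element subsets of $F$. We identify $J\in[F]^5$ with the tuple
$\code J\in F^5$ of its elementary symmetric functions. For
$\bar u=(u_0,\dots,u_k)$ we write $\bar u-1$ for $(u_0-1,\dots,u_k-1)$.

\begin{definition}\label{defT}
A model of $T_k$ is a disjoint union $F\sqcup X$ with the following structure.
\begin{enumerate}
\item $F$ is an algebraically closed field of characteristic $0$.
\item A map $X\to F^{k+1}\times[F]^5$, all of whose fibres $X(\bar u,J)$ have
exactly five elements.
\item A map $f\colon X\to X\cup F$ that restricts to a bijection from
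$X(\bar u,J)$ onto
\[
\begin{cases}
X(\bar u-1,J) & \text{if no $u_j$ is $0$,}\\
\{1,2,3,4,5\}\subseteq F & \text{if $u_0=0$,}\\
J & \text{if $u_0\neq 0$ and $u_j=0$ for some $j\geq 1$.}
\end{cases}
\]
\end{enumerate}
\end{definition}

These conditions are first order in a finite vocabulary, and every such field $F$
carries a model. Iterating $f$ gives the property that we will exploit.

\begin{observation}\label{pattern}
Suppose that some coordinate of $\bar u$ lies in $\NN$, and let $n$ be the least
natural number among the coordinates. Then $f^{n+1}$ maps $X(\bar u,J)$
bijectively onto $\{1,\dots,5\}$ if $u_0=n$, and onto $J$ otherwise.
\end{observation}

\begin{example}
Let $k=1$ and $u_0,u_1\in\NN$. The fibre $X(u_0,u_1,J)$ is definably numbered
when $u_0\leq u_1$, and is a definable copy of $J$ when $u_0>u_1$. For generic
$J$, its Galois group is trivial in the first case and $S_5$ in the second. So
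the Galois groups have the order property, although no formula does.
\end{example}

\begin{lemma}\label{lift}
Every isomorphism $\alpha\colon F\to F'$ between the fields of two models of $T_k$
extends to an isomorphism of the models. If the models are equal and $\alpha$
fixes a subfield $F_0$ pointwise, the extension can be chosen to fix each point of
each $X(\bar u,J)$ with $\bar u\in F_0^{k+1}$ and $J\subseteq F_0$.
\end{lemma}

\begin{proof}
Call $(\bar u,J)$ \emph{terminal} if some $u_j$ is $0$. Draw an edge from each
non-terminal $(\bar u,J)$ to $(\bar u-1,J)$. A vertex has at most one incoming and
one outgoing edge, and there are no cycles in characteristic $0$. So each
component is a finite or infinite path, with at most one terminal vertex.

In each component choose a vertex $b$, taking the terminal one if there is one.
Choose a bijection $\beta\colon X(b)\to X'(\alpha b)$. If $b$ is terminal we take
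the unique $\beta$ with $f'\beta=\alpha f$; otherwise any $\beta$ will do. There is
exactly one way to continue $\beta$ along the path so that it commutes with $f$.
Together with $\alpha$, these maps form an isomorphism. For the last assertion,
note that if one vertex of a component lies over $F_0$ then all do, and on such a
component we may take $\beta$ to be the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}.1]
A model has the same cardinality as its field. So by Lemma~\ref{lift}, $T_k$ is
categorical in every uncountable power, and hence complete. Work in an
$\aleph_1$-saturated model. Any finite set of parameters lies in or over a
countable algebraically closed subfield $F_0$. By Lemma~\ref{lift} all elements of
$F-F_0$ are conjugate over these parameters. Thus every definable subset of $F$ is
countable or cocountable, and by saturation it is finite or cofinite. So $F$ is
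strongly minimal. Finally, $X$ maps finite-to-one onto a subset of $F^{k+6}$ of
rank $k+6$.
\end{proof}

\subsection{The host structure}

The rest of the paper, up to Section~\ref{further}, refutes the following.

\begin{assumption}\label{host}
A structure $N$ of Morley rank at most $k$ interprets a model of $T_k$.
\end{assumption}

Passing to a reduct does not raise Morley rank, so we may assume that the
vocabulary of $N$ is countable. Then its theory is $\omega$-stable. We replace $N$
by a monster model and work in $N^{\rm eq}$; elements of the home sort are called
\emph{real}. \emph{We name the elements of a countable $\omega$-saturated
elementary submodel containing the parameters of the interpretation.} Thus types
over $\emptyset$ are stationary, and all automorphisms fix this submodel. Parameter
sets are small, except where $K$ or another type-definable set is explicitly
included.

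\begin{notation}
$K$ is the interpreted field and $\rho$ is its Morley rank in $N$, which may
exceed $1$. We keep the names $X$ and $f$ for the rest of the interpreted
structure. $\Gamma$ is the group of automorphisms of $N$ that fix $K$ pointwise.
It is normal in $\aut(N)$ and it maps each fibre $X(\bar u,J)$ onto itself.
\end{notation}

Every imaginary sort has finite Morley rank. So Lascar rank is finite and
additive, $\U(ab/C)=\U(a/bC)+\U(b/C)$, and $\U(w)\leq k$ for real $w$. We use
\cite{Pil} for general stability theory, together with the following three facts.

\begin{fact}[Stable embeddedness; {\cite[Appendix]{CH}}]\label{embed}\mbox{}
\begin{enumerate}
\item Let $P$ be a finite union of sets type-definable over $C$. An element fixed
by every automorphism that fixes $P\cup C$ pointwise lies in $\dcl(P\cup C)$.
\item For any $D$, the type of $D$ over $\dcl(D)\cap\dcl(K)$ determines its type
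over $K$. So $D$ is independent from $K$ over this set. Every $D$-definable subset
of $K^n$ is definable over the same set.
\end{enumerate}
\end{fact}

With its induced structure, $K$ is a field of finite Morley rank.

\begin{fact}\label{field}\mbox{}
\begin{enumerate}
\item {\rm\cite{Poi}} Morley rank and Lascar rank agree on $K^n$. Over any set,
$K^n$ has a unique type of rank $n\rho$, its \emph{generic} type.
\item {\rm\cite{Wag}} The induced structure on $K$ eliminates imaginaries, and each
of its algebraically closed subsets is an elementary substructure.
\end{enumerate}
\end{fact}

In particular, each element of $\dcl(K)$ is interdefinable with a tuple from $K$.
So in Fact~\ref{embed}.2 we may replace $\dcl(D)\cap\dcl(K)$ by $\dcl(D)\cap K$.

\begin{fact}[Semiminimal analysis; {\cite[\S2.5, \S7.4]{Pil}}]\label{analysis}
Let $C=\acl(C)$ and $w\notin C$. There is $a\in\dcl(Cw)-C$ such that either
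\begin{enumerate}
\item $\tp(a/C)$ is internal to $K$, or
\item every finite tuple of realizations of $\tp(a/C)$ is independent from $K$
over $C$.
\end{enumerate}
\end{fact}

We recall how this form follows from the cited results. Having finite rank,
$\tp(w/C)$ is nonorthogonal to a minimal type. So it fails to be foreign either to
$K$ or to the invariant family $\Sigma$ of minimal types orthogonal to all types of
tuples from $K$. Hence some $a\in\dcl(Cw)-C$ has $K$-internal or $\Sigma$-internal
type over $C$. In the second case any tuple of realizations of $\tp(a/C)$ also has
$\Sigma$-internal type over $C$. That type is orthogonal to all types of tuples
from $K$, which gives (2).

\section{Symmetric definable closure and the generic fibre}\label{sym}

In this section we choose the one fibre of $X$ that will be studied and compute
its Galois group.

\begin{notation}
Fix a set $I$ of five independent generic elements of $K$. As in \cite{BV}, $\GI$
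is the group of automorphisms that fix $I$ setwise, and $\sdcl(I)$ is its set of
fixed points. We include imaginaries, so $\sdcl(I)=\dcl(\code I)$.
\end{notation}

\begin{observation}\label{permute}
If $b$ is independent from $I$, then every permutation of $I$ is induced by an
element of $\GI$ that fixes $b$.
\end{observation}

Indeed, $I$ is a Morley sequence over $b$ in a stationary type, and so is an
indiscernible set over $b$.

\begin{notation}\label{limit}
Fix a nonprincipal ultrafilter on $\NN\subseteq K$, and let $p$ be the global type
of those formulas that hold of almost all natural numbers. It is nonalgebraic. As
$\NN\subseteq\dcl(\emptyset)$, it does not fork over $\emptyset$. Put
$r=\U(p)$, so that $1\leq r\leq\rho$. Let $\bar u^*=(u_0^*,\dots,u_k^*)$ be a Morley
sequence in $p$ over $I$. We call $X^*=X(\bar u^*,I)$ the \emph{generic fibre}.
\end{notation}

\begin{lemma}\label{transfer}
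Suppose that $\varphi(\bar u^*)$ holds, where $\varphi$ has parameters in
$\sdcl(I)$. Then $\varphi(\bar n)$ holds for some $\bar n\in\NN^{k+1}$ with
$n_0<n_1<\dots<n_k$, and also for some $\bar n\in\NN^{k+1}$ with
$n_0>n_1>\dots>n_k$.
\end{lemma}

\begin{proof}
By symmetry of independence, each $u_j^*$ realizes $p$ over $I$ and all the other
coordinates. So we may replace the coordinates by natural numbers one at a time,
in any order, keeping $\varphi$ true. At each step there are infinitely many
choices, so the new number can be taken larger than the earlier ones.
\end{proof}

\begin{lemma}\label{galois}
The stabilizer of $\bar u^*$ in $\GI$ induces the full symmetric group on $X^*$.
Consequently, $\Gamma$ either fixes $X^*$ pointwise or induces $A_5$ or $S_5$ on it.
\end{lemma}

\begin{proof}
If the first assertion fails, some formula $\psi(\bar\xi;\bar u^*,\code I)$ defines
a nonempty proper subset of the $120$ enumerations of $X^*$. By
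Lemma~\ref{transfer} the same holds for $\psi(\bar\xi;\bar n,\code I)$ and
$X(\bar n,I)$, for some natural numbers $n_0>\dots>n_k$. By
Observation~\ref{pattern} there is a $\GI$-equivariant bijection from $X(\bar n,I)$
to $I$. So $\GI$ is transitive on the enumerations of $X(\bar n,I)$, by
Observation~\ref{permute}. This is a contradiction. The second assertion follows
because $\Gamma$ is a normal subgroup of the stabilizer.
\end{proof}

\section{$\Gamma$-Decomposition}\label{decomp}

An imaginary may need many real elements to define it, and so may have large rank.
We show that an action of $A_5$ over $K$ nevertheless depends on only as much rank
as one real element has.

\begin{theorem}\label{support}
Let $Y\subseteq\acl(K)$ be a $\Gamma$-invariant set of five elements on which
$\Gamma$ induces $A_5$ or $S_5$. Then there is a finite tuple $v$ from $K$ such that
\[
\U(v)\leq k\qquad\text{and}\qquad Y\subseteq\dcl(K\cup\acl(v)).
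\]
\end{theorem}

We first split real elements into steps that involve no new part of $K$. The word
`petal' is taken from \cite{BV}, where the steps are $0$-primitive extensions.

\begin{definition}\label{petal}
Let $c$ be a finite tuple. A \emph{petal with base $c$} is the set $O$ of
realizations of a complete type over $c$, with the following property. For each
finite tuple $\bar o$ from $O$ there is a set $D$ containing $c$ such that
\[
\bar o\subseteq\dcl(K\cup D)\qquad\text{and}\qquad\dcl(D)\cap K\subseteq\acl(c).
\]
\end{definition}

The image of a petal under an automorphism is again a petal.

\begin{lemma}\label{strata}
For each real $w$ there is a sequence $a_1,\dots,a_t=w$ in $\acl(w)$ such that, for
each $i$, the realizations of $\tp(a_i/a_1\dots a_{i-1})$ form a petal with base
$(a_1,\dots,a_{i-1})$.
\end{lemma}

\begin{proof}
Suppose that $c=(a_1,\dots,a_i)$ has been chosen, and put $C=\acl(c)$. An algebraic
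type over $c$ gives a petal, with $D=C$. So if $w\in C$ we append $w$ and stop.

Otherwise take $a$ from Fact~\ref{analysis}. We append first the canonical base of
$\tp(a/C)$, which is a single element of $C$, and then $a$. This lowers the rank of
$w$ over the sequence, so the process ends. It remains to check
Definition~\ref{petal} for the last step. There $O$ is the set of realizations of
$\tp(a/C)$, and the base has algebraic closure $C$.

In case (2) of Fact~\ref{analysis} take $D=C\cup\bar o$. As $D$ is independent from
$K$ over $C$, we have $\dcl(D)\cap K\subseteq C$.

In case (1) let $D$ be a prime model over $C$. By internality and compactness, some
formula in $\tp(a/C)$ has its solution set inside the image of a power of $K$ under
a definable function. Parameters for such a function can be found in the model
$D$. So $O\subseteq\dcl(K\cup D)$. Now let $b\in D\cap K$. A formula isolating
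$\tp(b/C)$ defines a nonempty subset of $K$, which is definable over $C\cap K$ by
Facts~\ref{embed}.2 and~\ref{field}.2. Since $C\cap K$ is an elementary substructure
of $K$, it meets this subset. Hence $b\in C$.
\end{proof}

\begin{lemma}\label{descend}
If $e\in\acl(K)\cap\dcl(K\cup D)$, then $e\in\dcl(K\cup V)$, where
$V=\acl(\dcl(D)\cap K)$.
\end{lemma}

\begin{proof}
Write $e=\theta(d,\bar b)$, where $\theta$ is a $\emptyset$-definable function, $d$ is
from $D$ and $\bar b$ is from $K$. By Fact~\ref{embed}.2, $d$ is independent from
$\acl(K)$ over $V$. So the formula $\theta(x,\bar b)=e$ belongs to the global
nonforking extension $q$ of $\tp(d/V)$. The type $q$ is definable over $V$, and $e$
is the only $y$ for which $\theta(x,\bar b)=y$ belongs to $q$.
\end{proof}

The next lemma is the only place where we need a nonabelian simple group.

\begin{lemma}\label{single}
Let $Y$ be as in Theorem~\ref{support}, and let $\Delta$ be a normal subgroup of
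$\Gamma$ that acts nontrivially on $Y$. Let $O_1,\dots,O_n$ be $\Delta$-invariant
sets. Suppose that every element of $\Delta$ fixing $O_1\cup\dots\cup O_n$ pointwise
fixes $Y$ pointwise. Then for some $l$, every element of $\Gamma$ fixing $O_l$
pointwise fixes $Y$ pointwise.
\end{lemma}

\begin{proof}
By the image of a group we mean the group it induces on $Y$. Nontrivial normal
subgroups of $A_5$ and $S_5$ contain $A_5$, so the image of $\Delta$ contains $A_5$.
Let $\Delta_l$ be the pointwise stabilizer of $O_l$ in $\Delta$. It is normal in
$\Delta$, so its image is trivial or contains $A_5$.

If two normal subgroups of $\Delta$ have images containing $A_5$, then so does their
intersection, because it contains their commutator and $[A_5,A_5]=A_5$. The image of
$\Delta_1\cap\dots\cap\Delta_n$ is trivial. Hence some $\Delta_l$ has trivial image.

Now let $\gamma\in\Gamma$ fix $O_l$ pointwise, and let $\delta\in\Delta$. The
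commutator $[\gamma,\delta]$ lies in $\Delta$ by normality. It fixes $O_l$ pointwise,
because $\delta O_l=O_l$. So it acts trivially on $Y$. Thus the image of $\gamma$
centralizes $A_5$ in $S_5$, and so is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{support}]
Choose finitely many real elements over which all points of $Y$ are definable.
Apply Lemma~\ref{strata} to each, and concatenate the resulting sequences to get
$a_1,\dots,a_t$. Let $c_i$ be the part of its own sequence that precedes $a_i$. Then
$c_i$ is algebraic over one real element, so $\U(c_i)\leq k$.

Define the \emph{strata} $P_0\subseteq\dots\subseteq P_t$ as follows: $P_0=K$, and $P_i$
is the union of $P_{i-1}$ and the set of realizations of $\tp(a_i)$. The pointwise
stabilizer of each $P_i$ is normal in $\Gamma$. That of $P_0$ acts nontrivially on
$Y$, and that of $P_t$ acts trivially. Choose $i$ so that the stabilizer $\Delta$ of
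$P_{i-1}$ acts nontrivially and the stabilizer of $P_i$ acts trivially. By
Fact~\ref{embed}.1, $Y\subseteq\dcl(P_i)$.

Each realization of $\tp(a_i)$ lies in a petal whose base is a conjugate of $c_i$.
The coordinates of that base lie in $P_{i-1}$, so the petal is $\Delta$-invariant.
Finitely many such petals $O_1,\dots,O_n$ satisfy
$Y\subseteq\dcl(P_{i-1}\cup O_1\cup\dots\cup O_n)$. Lemma~\ref{single} selects one of
them, say $O$ with base $c$. By Fact~\ref{embed}.1 again,
$Y\subseteq\dcl(K\cup O\cup c)$.

Only a finite tuple from $O$ is needed here. So Definition~\ref{petal} gives a set
$D$ with $Y\subseteq\dcl(K\cup D)$ and $\dcl(D)\cap K\subseteq\acl(c)$. By
Lemma~\ref{descend}, $Y\subseteq\dcl(K\cup\acl(v))$ for a finite tuple $v$ from
$K\cap\acl(c)$. Finally, $\U(v)\leq\U(c)\leq k$.
\end{proof}

\begin{remark}
If $N$ is strongly minimal the decomposition has one step, and
Fact~\ref{analysis} is not needed. In that case $N\subseteq\acl(K)$, so the
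$\Gamma$-orbit of a real element $w$ is finite. It is algebraic over
$\dcl(w)\cap K$, which has rank at most $1$. Apply Lemma~\ref{single}, with
$\Delta=\Gamma$, to the orbits of finitely many real elements that define $Y$.
\end{remark}

\section{$\dcl(K)$ and the generic fibre}

We now prove two incompatible statements about $X^*$. The first uses the bound on
the rank of $N$. The second uses only the symmetry of $I$ and the field structure.

\subsection{$\Gamma$: the generic fibre is definable over the field}\label{visible}

A fibre lies in $\dcl(K)$ as soon as \emph{one} of its $k+1$ coordinates is a natural
number. So a tuple that carries a nontrivial action of $\Gamma$ on $X^*$ must depend
on every $u_j^*$, and a tuple of rank at most $k$ cannot do that.

\begin{theorem}\label{isvisible}
$X^*\subseteq\dcl(K)$.
\end{theorem}

\begin{proof}
Suppose not. By Fact~\ref{embed}.1 some $\gamma\in\Gamma$ moves a point of $X^*$. By
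Lemma~\ref{galois}, Theorem~\ref{support} applies to $X^*$; let $v$ be the tuple it
gives. Then some enumeration of $X^*$ has the form $\theta(y,\bar b)$, where $\theta$
is a $\emptyset$-definable function, $y$ is from $\acl(v)$ and $\bar b$ is from $K$. Put
$y'=\gamma y$. Since $\gamma$ fixes $v$, the tuple $y'$ is also from $\acl(v)$. Moreover
$\theta(y',\bar b)=\gamma\theta(y,\bar b)$ is a different enumeration of $X^*$.

Some $u_j^*$ is independent from $v$. Otherwise we would have
\[
(k+1)r-k\leq\U(\bar u^*)-\U(v)\leq\U(\bar u^*/v)\leq\sum_{j=0}^k\U(u_j^*/v)
\leq(k+1)(r-1),
\]
which is false. Fix such a $j$. Let $\Psi(z)$ be the formula over $\acl(v)$ which
says: there are $\bar u$, $J$ and a tuple $\bar b'$ from $K$ such that $u_j=z$, and
$\theta(y,\bar b')$ and $\theta(y',\bar b')$ are distinct enumerations of $X(\bar u,J)$.

Now $\Psi(u_j^*)$ holds and $u_j^*$ realizes $p$ over $\acl(v)$. So $\Psi(n)$ holds for
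some $n\in\NN$. Let $\bar u,J,\bar b'$ witness this. Since
$\gamma\theta(y,\bar b')=\theta(y',\bar b')$, the automorphism $\gamma$ moves a point of
$X(\bar u,J)$. But $u_j\in\NN$, so by Observation~\ref{pattern} a power of $f$ maps
this fibre injectively into $K$. Hence $\Gamma$ fixes it pointwise, a contradiction.
\end{proof}

\subsection{$\GI$: the interpretation fails}\label{count}

\begin{theorem}\label{notvisible}
$X^*\not\subseteq\dcl(K)$.
\end{theorem}

Suppose for contradiction that $X^*\subseteq\dcl(K)$. We embed part of the cover in
affine space and cut it down to a finite set, as in the classical definition of the
degree of a variety. We then count that set in two ways.

Each point of $X^*$ is interdefinable with a tuple from $K$, by
Fact~\ref{field}.2. So it lies in a $\emptyset$-definable subset of $X$ that has a
$\emptyset$-definable injection into a power of $K$. Make these five domains
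disjoint, pad the tuples with zeros, and add a coordinate naming the domain. We
obtain a $\emptyset$-definable set $X'$ with $X^*\subseteq X'\subseteq X$ and a
$\emptyset$-definable injection $\iota\colon X'\to K^m$.

\begin{notation}\label{sections}
Choose $\emptyset$-definable sets $Z,S\subseteq K$ such that $Z$ has rank $r$ and
belongs to $p$, and $S$ has rank $\rho-r$. Such an $S$ exists because the named
submodel is $\omega$-saturated. For $\bar z\in K^k$, $\ell\in K^m$ and $t\in K$ put
\begin{align*}
W(\bar z)&=\iota\Bigl(X'\cap\bigcup_{x\in Z}X(x,\bar z,I)\Bigr),\\
H(\bar z;\ell,t)&=\{y\in W(\bar z):\ell\cdot y+t\in S\},
\end{align*}
where $\ell\cdot y$ is the dot product. These families are definable over $\code I$,
and $W(\bar z)$ has rank at most $r$.

Let $\mathfrak g(\ell,t)$ be the global generic type of $K^{m+1}$. Fix a type of rank
$\rho-r$ in $S$ over $\emptyset$. Let $\mathfrak h(\ell,s)$ be the global type saying that
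$s$ realizes its nonforking extension and that $\ell$ is generic in $K^m$ over $s$.
Both $\mathfrak g$ and $\mathfrak h$ are definable over $\emptyset$. Write
$\bar u^*=(x^*,\bar z^*)$.
\end{notation}

The first claim says that a generic section through a point of the generic fibre
is a generic section.

\begin{claim}\label{degree}
Let $L=(\code I,\bar z^*)$ and $y\in\iota(X^*)$. Let $(\ell,s)$ realize $\mathfrak h$ over
$Ly$, and put $t=s-\ell\cdot y$. Then $H(\bar z^*;\ell,t)$ is finite, and $(\ell,t)$
realizes $\mathfrak g$ over $L$.
\end{claim}

\begin{proof}
The point $y$ is interalgebraic with $x^*$ over $L$. So
\[
\U(y,\ell,t/L)=\U(y,\ell,s/L)=r+m\rho+(\rho-r)=(m+1)\rho.
\]
Let $y'\neq y$ be a point of $H(\bar z^*;\ell,t)$, and put $s'=\ell\cdot y'+t\in S$. Then
$\U(y,y',s,s'/L)\leq 2r+2(\rho-r)=2\rho$. Over $y,y',s,s'$ the vector $\ell$ satisfies
the nontrivial linear equation $\ell\cdot(y'-y)=s'-s$, and it determines $t$. Hence
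\[
\U(y,y',\ell,t/L)\leq 2\rho+(m-1)\rho=(m+1)\rho.
\]
It follows that $y'\in\acl(L,y,\ell,t)$. As $y'$ was arbitrary, the definable set
$H(\bar z^*;\ell,t)$ is finite. It contains $y$, so $y\in\acl(L,\ell,t)$. Therefore
$\U(\ell,t/L)=(m+1)\rho$.
\end{proof}

Let $\nu$ be the size of $H(\bar z^*;\ell,t)$ for $(\ell,t)$ realizing $\mathfrak g$ over
$L$. Consider the following conditions on $(x,\bar z)$.
\begin{enumerate}
\item[(a)] The formula $|H(\bar z;\ell,t)|=\nu$ belongs to $\mathfrak g(\ell,t)$.
\item[(b)] $x\in Z$ and $X(x,\bar z,I)\subseteq X'$. Moreover, for every
$y\in\iota(X(x,\bar z,I))$, the formula $|H(\bar z;\ell,s-\ell\cdot y)|=\nu$ belongs to
$\mathfrak h(\ell,s)$.
\end{enumerate}
Since $\mathfrak g$ and $\mathfrak h$ are definable, these conditions are expressed by a
formula over $\code I$. By Claim~\ref{degree} they hold of $(x^*,\bar z^*)$. So by
Lemma~\ref{transfer} they hold of some natural numbers $x<z_1<\dots<z_k$, which we
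now fix.

\begin{claim}\label{five}
Suppose that $\sigma\in\GI$ induces a $5$-cycle on $I$, and that $H\subseteq W(\bar z)$
is finite and $\sigma$-invariant. Then $5$ divides $|H-\acl(I)|$.
\end{claim}

\begin{proof}
A point $y\in H-\acl(I)$ comes from a fibre $X(x',\bar z,I)$ with $x'\notin\NN$. By
Observation~\ref{pattern}, $\lambda(y)=f^{z_1+1}(\iota^{-1}y)$ belongs to $I$. The set
$H-\acl(I)$ is $\sigma$-invariant, and $\lambda$ commutes with $\sigma$. So $\sigma$
permutes the five fibres of $\lambda$ cyclically, and they have the same size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{notvisible}]
First let $(\ell,t)$ realize $\mathfrak g$ over $I$, and put $H=H(\bar z;\ell,t)$. By (a),
$|H|=\nu$. If $y'\in K^m$ is algebraic over $I$, then $\ell\cdot y'+t$ is generic in
$K$. It is therefore not in $S$, whose rank is less than $\rho$. So $H$ is disjoint
from $\acl(I)$. By Observation~\ref{permute} some $\sigma\in\GI$ fixes $\ell,t$ and
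induces a $5$-cycle on $I$. It preserves $H$, so Claim~\ref{five} gives
\[
\nu\equiv 0\pmod 5.
\]

Next take $y\in\iota(X(x,\bar z,I))$. Since $x<z_1$, Observation~\ref{pattern} shows
that $f^{x+1}$ numbers this fibre. Hence $y\in\sdcl(I)$. Let $(\ell,s)$ realize
$\mathfrak h$ over $I$, and put $H'=H(\bar z;\ell,s-\ell\cdot y)$. By (b), $y\in H'$ and
$|H'|=\nu$. If $y'\neq y$ is algebraic over $I$, then $\ell\cdot(y'-y)+s$ is generic in
$K$, so $y'\notin H'$. Thus $y$ is the only point of $H'$ in $\acl(I)$. Choose
$\sigma\in\GI$ that fixes $\ell,s$ and induces a $5$-cycle on $I$. It fixes $y$, so it
preserves $H'$. Now Claim~\ref{five} gives
\[
\nu\equiv 1\pmod 5.
\]
The two congruences contradict each other.
\end{proof}

\begin{conclusion}
Theorems~\ref{isvisible} and~\ref{notvisible} together refute
Assumption~\ref{host}. This proves Theorem~\ref{main}.2.
\end{conclusion}

\section{Further work}\label{further}

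The count in Section~\ref{count} works for a set $I$ of any size greater than $1$.
Lemma~\ref{single} does not: a product of signs can depend on all of its factors.

\begin{question}
Is every finite cover of a variety over an algebraically closed field, with solvable
Galois groups on its fibres and no new structure on the field, interpretable in a
strongly minimal set?
\end{question}

The field provides the linear sections of Notation~\ref{sections}. Without it we have
no obstruction, and totally categorical theories are interpretable by \cite{Has}.

\begin{question}
Is every one-based uncountably categorical theory interpretable in a strongly
minimal set?
\end{question}

Finally, we have determined $h(T_k)$ only up to an additive constant.

\begin{question}
Is there, for each $n\geq 2$, an almost strongly minimal theory of Morley rank $n$
that is not interpretable in any structure of smaller rank?
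\end{question}

\end{document}
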